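\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ma}{\mathbb{M}}
\newcommand{\Ja}{\mathbb{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ru}{r_\text{UH}}
\newcommand{\tu}{T_\text{UH}}
\newcommand{\ku}{\kappa_\text{UH}}
\newcommand{\su}{S_\text{UH}}
\newcommand{\ou}{\Omega_\text{UH}}

\begin{document}

\title{On the Clausius relation for rotating black holes with a universal horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black holes in infrared Ho\v{r}ava gravity are bounded by universal horizons, which carry a natural temperature. A conjugate entropy is known not to exist for a class of rotating black holes in three dimensions. That example is asymptotically anti-de Sitter and has the coupling $c_{14}$ set to zero, and either feature could be responsible. We show that the obstruction survives the removal of both. For asymptotically flat black holes in four dimensions, the Clausius relation fails to be integrable at second order in the spin, on an open set of couplings (all those with a large enough spin-0 speed) and on the whole branch $c_{123}=0$. The obstruction vanishes at this order when $c_{14}=0$. For that branch we give exact, fully rotating, asymptotically flat universal horizons in every odd dimension $D\ge5$, and find that no entropy exists on any open set of them.
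\end{abstract}
\maketitle

\section{Introduction}

The laws of black hole mechanics in general relativity (GR) refer to a horizon traced out by light rays. When local Lorentz symmetry is broken by a preferred foliation, as in Ho\v{r}ava gravity \cite{horava,healthy}, signals can be arbitrarily fast and such a horizon does not confine them. They are confined instead by a special leaf of the foliation, the universal horizon (UH) \cite{blas,bjs}.

A UH has a surface gravity $\ku$, which obeys a zeroth law \cite{global}. Several computations associate with it a temperature $\tu\propto\ku$ \cite{tunneling,cropp,delporro}, although its role in the radiation seen at infinity has been debated \cite{parentani}. One would then expect an entropy $\su$ such that
\be
\label{law}
d\Ma=\tu\,d\su+\ou\,d\Ja ,
\ee
where $\Ma$ is the mass, $\Ja$ the angular momentum and $\ou$ the frame dragging at the UH.

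Static first laws were obtained in \cite{mechanics,mohd}. Pacilio and Liberati \cite{pl} proposed to read \eqref{law} as a differential equation for $\su$, without assuming an area law. They found that it has no solution for the rotating three-dimensional black holes of \cite{btz}. They also pointed out two limits of this result: those solutions are asymptotically anti-de Sitter (AdS), and they require the special coupling $c_{14}=0$. Whether \eqref{law} holds for asymptotically flat rotating black holes, and for less special couplings, was left open.

Later work has clarified the static case. An extra term in the AdS first law was traced to an elliptic charge \cite{martin,elliptic}, and then identified as work done by changing the asymptotic tilt of the aether \cite{misalignment}. In \cite{cps} the area law was reconciled with $\tu$ by adding an aether contribution to the entropy. However, static black holes with fixed boundary data form a one-parameter family, on which $d\Ma/\tu$ is always integrable. Rotation provides a real test. Rotating solutions are known at linear order in the spin \cite{slow1,slow2}, which is not enough, and exactly in some special cases \cite{park,franzin}. To our knowledge \eqref{law} has not been tested on any asymptotically flat rotating UH.

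In this paper we carry out that test. In four dimensions \eqref{law} requires the vanishing of the number
\be
\label{defect}
\D=\lim_{\Ja\to0}\left[1+\frac{\Ma}{2\ou}\left(\frac{\partial\ln\ku}{\partial\Ja}\right)_{\!\Ma}\right],
\ee
which depends only on the couplings. Let $\eta$ be the ratio of the spin-2 speed to the spin-0 speed. We prove that
\be
\label{main}
\D=\begin{cases}
0 & \text{if } c_{14}=0,\\[2pt]
\dfrac12 & \text{if } c_{123}=0,\\[6pt]
\dfrac{\sqrt6}{9}\,\eta+O\!\left(\eta^2\ln\dfrac1\eta\right) & \text{if } 0<\eta<\eta_0 ,
\end{cases}
\ee
where $\eta_0$ and the error bound are otherwise independent of the couplings. The last line refers to the black holes that tend to the $c_{14}=0$ ones as $\eta\to0$. Hence no entropy exists on an open set of couplings. At this order $c_{14}=0$ is the favorable case, but in odd dimensions, where we can treat arbitrary spin, it fails at the next order.

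The paper proceeds as follows. Section \ref{sec:theory} fixes the theory and its charges. In Sec.\,\ref{sec:reduced} we reduce the problem at second order in the spin to ordinary differential equations. In Sec.\,\ref{sec:uh} we express $\D$ through quantities on the UH. Section \ref{sec:law} contains the proof of \eqref{main} and the fully rotating solutions. We close with the consequences and the limits of these results.

The signature is mostly plus, $c_{ij}=c_i+c_j$ and $c_{123}=c_1+c_2+c_3$.

\section{T-theory}
\label{sec:theory}

We use the infrared limit of Ho\v{r}ava gravity, also called khronometric theory or T-theory \cite{jacobson}, with zero cosmological constant. The leaves are the level sets of a scalar $T$. They have unit normal $u_a=-N\nabla_aT$ (the aether), metric $h_{ab}$, scalar curvature $\tilde R$ and extrinsic curvature $K_{ab}$. With $a_b=D_b\ln N$ the action is
\be
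\label{action}
S=\frac{1}{16\pi G}\int dT\,d^{D-1}y\,N\sqrt h\left[\tilde R+\alpha a^2+\beta K_{ab}K^{ab}-\gamma K^2\right],
\ee
where $\alpha=c_{14}$, $\beta=1-c_{13}$ and $\gamma=1+c_2$. We define
\be
\label{eta}
\lambda=\frac{\gamma-\beta}{\beta}=\frac{c_{123}}{1-c_{13}},\qquad
\eta^2=\frac{\alpha\,(2+3\lambda)}{(2-\alpha)\,\lambda}.
\ee
In $D=4$, $\eta$ is the ratio of speeds introduced above. We assume the usual stability conditions $\beta>0$, $0\le\alpha<2$, $\lambda\ge0$, with $\alpha$ and $\lambda$ not both zero.

The charges are the boundary terms of the Hamiltonian \cite{donnelly,pl}. For asymptotically flat solutions,
\be
\label{charges}
\Ma=M_\text{ADM}-\frac{\alpha}{8\pi G}\oint a_bs^b,\qquad
\Ja=-\frac{\beta}{8\pi G}\oint K_{ab}\,\phi^as^b ,
\ee
where $s^a$ is the outward normal of a large sphere, $\phi^a$ generates rotations, and $K_{ab}=\frac12\mathcal L_uh_{ab}$.

\section{The reduced action}
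\label{sec:reduced}

\subsection{Equations of motion}

In $D=4$ consider the configurations
\be
\label{ansatz}
ds^2=-N^2dT^2+\left(\frac{d\rho}{N}+\frac{V}{\sqrt\beta}\,dT\right)^{2}
+r^2\left[d\theta^2+\sin^2\theta\left(d\phi-\frac{\varpi}{\sqrt\beta}\,dT\right)^{2}\right],
\ee
where $N,V,r,\varpi$ depend only on $\rho$, and $V>0$. A prime denotes $d/d\rho$. We set
\be
e=N^2-V^2,\qquad k=V'+\frac{2Vr'}{r}.
\ee
The acceleration has norm $N'$. In an orthonormal frame $\sqrt\beta K_{ab}$ has diagonal entries $(-V',-Vr'/r,-Vr'/r)$ and a $\rho\phi$ entry $\frac12r\varpi'\sin\theta$. After integrating over the angles and by parts, \eqref{action} becomes $(4G)^{-1}\int dT\,d\rho\,L$, with
\be
L=2+\tfrac13r^4\varpi'^2+2e\,r'^2+2e'rr'+\alpha r^2N'^2-\lambda r^2k^2 .
\ee
The equation for $\varpi$ integrates to
\be
\label{drag}
r^4\varpi'=-6j,\qquad \varpi(\infty)=0,\qquad \Ja=\sqrt\beta\,j/G .
\ee
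A Legendre transformation in $\varpi$ then gives
\be
\label{routh}
L=2U+2e\,r'^2+2e'rr'+\alpha r^2N'^2-\lambda r^2k^2,\qquad U=1-\frac{6j^2}{r^4}.
\ee
Let $\sigma=(r^2N')'/(r^2N)$. Varying $N$ and $V$ we get
\be
\label{eom}
r''=-\tfrac12\alpha r\sigma,\qquad \lambda k'=\alpha V\sigma .
\ee
Writing $d\rho=B\,dR$ for a general radial coordinate $R$, and varying $B$, we get the constraint
\be
\label{constraint}
U=e\,r'^2+e'rr'+\tfrac12\alpha r^2N'^2-\tfrac12\lambda r^2k^2 .
\ee
The equation for $r$ follows from these where $r'\neq0$. For $\lambda>0$, differentiate \eqref{constraint}, divide by $rr'$, and eliminate the second derivatives with \eqref{eom} and the definitions of $\sigma$ and $k$. The result is
\be
\label{sigma}
(2-\alpha)\left(N^2-\eta^2V^2\right)\sigma=\frac{24j^2}{r^6}+2V'^2+\frac{4V^2r'^2}{r^2}+\lambda k^2-(2-\alpha)N'^2 .
\ee
The singular point $N=\eta V$ is the spin-0 horizon. As usual \cite{eling,bjs}, we require the solution to be regular there.

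By asymptotic flatness we mean that $r'\to1$ and that $N-1$ and $V$ are $O(1/r)$, with the corresponding decay of their derivatives. For $\lambda>0$, Eqs.\,\eqref{eom} and \eqref{sigma} improve this to $\sigma,k=O(r^{-4})$ and $V,\,r'-1=O(r^{-2})$. From \eqref{charges},
\be
\label{mass}
G\Ma=\left(1-\frac\alpha2\right)\lim_{r\to\infty}r^2N' .
\ee

\subsection{Second order in the spin}
\label{sub:second}

At first order in $j$, Eqs.\,\eqref{ansatz} and \eqref{drag} give the slowly rotating black holes of \cite{slow1,slow2}. At second order a rotating black hole does not have the form \eqref{ansatz}. Nevertheless the reduced equations contain all that we need, by the separation of multipoles familiar from rotating stars \cite{hartle}.

Consider any family of stationary, axisymmetric, asymptotically flat black holes with an expansion
\be
\label{family}
\Psi=\Psi_0+j\,\Psi_1+j^2\,\Psi_2+o(j^2),
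\ee
which can be differentiated in the parameters. Here $\Psi$ stands for the lapse, the shift and $h_{ab}$, $\Psi_0$ is a static black hole, and $\Psi_1$ is given by \eqref{drag}. Let $\bar\Psi_2$ be the average of $\Psi_2$ over the rotation group. We assume that $\bar\Psi_2$ is a regular perturbation at the spin-0 horizon and at the UH. We assume no such regularity for the higher multipoles.

The field equations at order $j^2$ equate a linear operator acting on $\Psi_2$ to a source quadratic in $\Psi_1$. The operator commutes with rotations, so $\bar\Psi_2$ solves the same equations with the averaged source. Averaging the equations is the same as varying the action in spherically symmetric directions only. Therefore $\Psi_0+j^2\bar\Psi_2$ solves \eqref{eom} and \eqref{constraint} to order $j^2$.

The $j^2$ term of $\Ma$ is a linear surface integral, so it depends only on $\bar\Psi_2$. The same holds for $\ku$, defined in \eqref{kappa} below. Indeed $\varpi$ does not enter its expression, and by the zeroth law $\ku$ equals its own angular average. Finally, \eqref{defect} involves $\ou$ only at first order. Thus every family \eqref{family} has the value of $\D$ given by the reduced equations.

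\section{Universal horizons}
\label{sec:uh}

Let $\xi=\partial_T$ be the Killing vector. A nondegenerate UH is a leaf on which $u\cdot\xi=0$ and $a\cdot\xi\ne0$, and $a\cdot\xi$ is constant on it \cite{global}. In \eqref{ansatz} it is a simple zero of $N$. The fields are smooth there in terms of the ingoing time $\bar t$, with $d\bar t=dT+d\rho/[N(N+V/\sqrt\beta)]$, after the corresponding shift of $\phi$. We have
\be
\label{kappa}
\ku=\tfrac12\,a\cdot\xi=\frac{N'V}{2\sqrt\beta},\qquad \tu=\frac{\ku}{\pi},\qquad \ou=\frac{\varpi}{\sqrt\beta},
\ee
all evaluated on the UH. The normalization of $\tu$ is that of \cite{pl}, and any other constant factor leads to the same conclusions. At first order in $\Ja$ the frame dragging does not depend on latitude, so $\ou$ is unambiguous.

Define the heat one-form $\Theta=d\Ma-\ou\,d\Ja$ on the space of solutions. An entropy exists only if $\Theta/\tu$ is closed. The theory has no length scale, so at leading order $\tu\propto1/\Ma$ and $\ou\propto\Ja/\Ma^3$. Consequently
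\be
\label{curl}
d\left(\frac{\Theta}{\tu}\right)=\frac1{\tu}\left[\frac{\partial\ln\ku}{\partial\Ja}+\frac{2\ou}{\Ma}+o(\Ja)\right]d\Ma\wedge d\Ja
=\left[\frac{2\ou}{\Ma\,\tu}\,\D+o(\Ja)\right]d\Ma\wedge d\Ja .
\ee
This is the condition $\D=0$. It ties the cooling of the horizon under spin-up to its frame dragging. For comparison, the Killing horizon of Kerr satisfies it, since for $G=1$ it has $\kappa\simeq(1-J^2/4M^4)/4M$ and $\Omega\simeq J/4M^3$.

We now express $\Theta$ through horizon quantities. The argument is the radial form of the standard Hamiltonian identity \cite{sudarsky}, applied to static UHs in \cite{mohd,cps}. The momenta of \eqref{routh} are
\be
\pi_N=4Nrr'+2\alpha r^2N',\qquad \pi_V=-4Vrr'-2\lambda r^2k,\qquad \pi_r=4er'+2e'r-4\lambda rVk .
\ee
In a general radial coordinate the Lagrangian is homogeneous of degree one in $(N,V,B)$. By Euler's theorem it equals $d(N\pi_N+V\pi_V)/dR$ on shell. Its variation along a family of solutions is also equal to $d(\pi_N\delta N+\pi_V\delta V+\pi_r\delta r)/dR-24Bj\,\delta j/r^4$. Comparing the two expressions, and using \eqref{drag},
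\be
\label{balance}
\left(N\delta\pi_N+V\delta\pi_V-\pi_r\delta r\right)'=4\varpi'\delta j .
\ee
Choose $R$ so that the UH is at a fixed position and $R=r$ far away. At infinity the bracket tends to $-4G\,\delta\Ma$. On the UH introduce the dimensionless quantities
\be
\label{local}
y=rN',\qquad P=2Vr'+\lambda rk,\qquad \tau=(2+3\lambda)\,rk ,
\ee
in terms of which $\pi_V=-2rP$ and $\pi_r=-2V(\tau-P)$. Integrating \eqref{balance} we obtain
\be
\label{heat}
\Theta=\frac{V}{2Gr}\left[d(r^2P)-\tau\,r\,dr\right],\qquad
\frac{\Theta}{\tu}=\frac{\pi\sqrt\beta}{G}\;\frac{d(r^2P)-\tau\,r\,dr}{y},
\ee
with everything evaluated on the UH. This is a first law of mechanics, valid for all couplings to order $\Ja^2$.

The exterior derivative of the second expression is $-d\ln y\wedge\Theta/\tu-(\pi\sqrt\beta\,r/Gy)\,d\tau\wedge dr$. The quantities \eqref{local} depend only on $\Ja^2/\Ma^4$, and at $\Ja=0$ we have $d\Ma/\tu=(\pi\sqrt\beta/Gy)(2P-\tau)\,r\,dr$. Comparison with \eqref{curl} gives
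\be
\label{dlocal}
\D=\lim_{\Ja\to0}\frac{\Ma}{2\ou}\left[\frac{\partial\ln y}{\partial\Ja}+\frac{1}{2P-\tau}\,\frac{\partial\tau}{\partial\Ja}\right].
\ee

\section{Study of the first law}
\label{sec:law}

\subsection{(3+1) rotating UHs: the two solvable branches}
\label{sub:exact}

When $\alpha=0$ or $\lambda=0$, Eqs.\,\eqref{eom} give $r''=0$, so we can take $r=\rho$. The solutions below extend the static ones of \cite{mechanics}.

\emph{The branch $c_{14}=0$.} Here $k$ is constant, and it vanishes by asymptotic flatness. Then \eqref{constraint} gives
\be
\label{max}
V=\frac{C}{r^2},\qquad N^2=1-\frac{2m}{r}+\frac{C^2+2j^2}{r^4},\qquad m=G\Ma .
\ee
A regular UH requires a double zero of $N^2$, that is
\be
C^2+2j^2=\tfrac{27}{16}m^4,\qquad \ru=\tfrac32m .
\ee
It follows that $y=\sqrt2$, $\tau=0$ and $r^2P=2C$ for every $j$. Hence $\D=0$, and \eqref{heat} integrates to
\be
\label{entropy}
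\su=\frac{\pi\sqrt{2\beta}}{G}\,C=\sqrt{\frac{2\beta}{3}}\;\frac{\pi\ru^2}{G}\left[1-\frac{16}{27}\frac{j^2}{m^4}+\dots\right].
\ee
At $j=0$ this is the entropy found in \cite{pl}.

\emph{The branch $c_{123}=0$.} Here $\sigma=0$, so $N=1-\ru/r$. The constraint gives
\be
e=1-\frac{2m}{r}+\frac{\alpha\ru^2}{2r^2}+\frac{2j^2}{r^4},
\ee
and the condition $V=O(1/r)$ forces $m=\ru$. With $A=1-\alpha/2$ we find $V^2=A\ru^2/r^2-2j^2/r^4$, and therefore
\be
G\Ma=A\ru,\qquad \ou=\frac{2j}{\sqrt\beta\,\ru^3},\qquad
\ku=\frac{1}{2\sqrt\beta\,\ru}\sqrt{A-\frac{2j^2}{\ru^4}} .
\ee
Substituting in \eqref{defect},
\be
\D=1-\frac{A\ru^4}{4j}\cdot\frac{2j}{A\ru^4}=\frac12
\ee
for all $0<\alpha<2$ and $\beta>0$. As a check, \eqref{dlocal} gives the same value, with $y=1$, $P=2V$ and $\tau=2A\,(A-2j^2/\ru^4)^{-1/2}$.

\subsection{(3+1) rotating UHs: generic couplings}
\label{sub:generic}

We now take $\alpha,\lambda>0$ and $\eta$ small. Static solutions have been found numerically \cite{blas,bjs,kovachik}, and formal expansions in the inverse spin-0 speed were considered in \cite{lin}. The limit $\eta\to0$ is singular, because the spin-0 horizon merges with the UH. The leading term of $\D$ comes from the thin layer between them, so we need estimates that are uniform there.

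Put $\epsilon=j^2$ and $\hat\eta=\eta\ln(1/\eta)$. We fix the overall scale by
\be
\lim_{r\to\infty}r^2V=C\equiv\sqrt{\tfrac{27}{16}-2\epsilon},
\ee
so that for $\eta=0$ the solution is \eqref{max} with $m=1$. We shall prove the following statement.

\emph{For small $\eta$ and $|\epsilon|$, the reduced equations have an asymptotically flat solution which is regular at the spin-0 horizon and at the UH, and tends to \eqref{max} as $\eta\to0$. It is locally unique, also at the linearized level, and holomorphic in $\epsilon$. It satisfies}
\begin{subequations}
\label{estimates}
\begin{gather}
y=\sqrt2-\tfrac{8}{27}\,C\eta+O(\eta\hat\eta),\qquad \tau=O(\eta\hat\eta),\label{est1}\\
P=\tfrac89C+O(\hat\eta),\qquad G\Ma=1+O(\hat\eta),\qquad \varpi_\text{UH}=\tfrac{16}{27}\,j\,[1+O(\hat\eta)],\label{est2}
\end{gather}
\end{subequations}
\emph{uniformly in the couplings and for $\epsilon$ in a fixed complex disc.}

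\subsubsection{The lapse as a coordinate}

The lapse runs from $0$ at the UH to $1$ at infinity. Let $\mu=\alpha/\lambda$ and define
\be
x=\frac1r,\qquad q=r^2N',\qquad b=r',\qquad v=r^2V,\qquad f=\frac1N\frac{dq}{dN},\qquad k=\mu x^4g .
\ee
Then $\sigma=x^4qf$. Equations \eqref{eom} and the definitions become
\be
\label{volterra}
\frac{dx}{dN}=-\frac bq,\qquad \frac{db}{dN}=-\frac\alpha2\,xf,\qquad
\frac{dv}{dN}=\frac{\mu g}{q},\qquad \frac{d(x^4g)}{dN}=v\,x^4f ,
\ee
with $x=0$, $b=1$, $v=C$ and $x^4g=0$ at $N=1$. Equation \eqref{sigma} becomes
\be
\label{fuchs}
\left(N^2-\eta^2V^2\right)qf=W-q^2,\qquad
W=\frac{x^2}{2-\alpha}\left[24\epsilon+12v^2b^2-8\mu xgvb+(2+\lambda)\mu^2x^2g^2\right].
\ee
The constraint \eqref{constraint} holds at infinity by the boundary conditions, and hence everywhere by \eqref{sigma}. The estimates will be uniform in the couplings because \eqref{eta} implies
\be
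\label{small}
\alpha\le\tfrac23\eta^2,\qquad (2+3\lambda)\,\mu\le2\eta^2 .
\ee
For $\eta=0$ we have $W=\frac{81}8x^2$. The solution does not depend on $\epsilon$ except through $v=C$:
\be
N=\left(1-\tfrac32x\right)\sqrt{1+x+\tfrac34x^2},\qquad
q=q_0\equiv\frac{1+\frac32x+\frac94x^2}{\sqrt{1+x+\frac34x^2}} .
\ee
Thus $q_0$ is positive. At $N=0$ we have $x=2/3$ and $q_0=3/\sqrt2$, while $q_0=1$ at $N=1$.

\subsubsection{A fixed point problem}

The position $N_c=\eta\nu$ of the spin-0 horizon is unknown. We parametrize the range of $N$ by $t\in[-1,1]$, with
\be
N=N_c(1+t)\quad(t\le0),\qquad N=N_c+t\,(1-N_c)\quad(t\ge0).
\ee
For complex $\nu$ this is a path close to the real axis. We write
\be
f=\frac{\chi}{\eta\,(N+N_c)}
\ee
and take as unknown $X=(q,\chi,\nu)\in C^0[-1,1]\times L^\infty[-1,1]\times\mathbb C$. Let $X_0=(q_0,0,4C/9)$, where $q_0$ is evaluated at $N=\max(t,0)$. We work in a small ball around $X_0$, whose radius is independent of $\eta$. Below, $c$ denotes constants that are uniform on this ball.

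Given $X$, Eqs.\,\eqref{volterra} are two linear Volterra systems, first for $(x,b)$ and then for $(v,g)$. On the path $|N+N_c|$ is comparable to $|N|+\eta$. By \eqref{small}, if $p$ is either $\alpha$ or $(2+3\lambda)\mu$, then
\be
p\,|f|\le c\,\|\chi\|,\qquad p\int|f\,dN|\le c\,\hat\eta\,\|\chi\| .
\ee
So both systems are solved by iteration. The function $|x|$ is comparable to $|1-N|$, and therefore $g=-x^{-4}\int_N^1vx^4f\,dN$ is bounded by $c\int|f\,dN|$. We obtain
\be
\label{bounds}
|b-1|+|v-C|+(2+3\lambda)\,\mu|g|\le c\,\hat\eta\,\|\chi\|,\qquad
\left|W-\tfrac{81}8x^2\right|\le c\left(\eta^2+\hat\eta\,\|\chi\|\right).
\ee
Moreover $V=vx^2$ and $W$ are uniformly Lipschitz in $N$. This follows from \eqref{volterra} and from $d(xg)/dN=vxf+3gb/q$.

Let $V_c$ be the value of $V$ at $t=0$, and set $F=W+\eta^2(V^2-V_c^2)\,qf$. Then
\be
\label{fbound}
|F-W|\le c\,\eta\,\|\chi\|\,\frac{|N-N_c|}{|N+N_c|},\qquad |F(N)-F(N_c)|\le c\,|N-N_c| .
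\ee
If $\nu=V_c$, Eq.\,\eqref{fuchs} reads $(N^2-N_c^2)\,dq^2/dN^2=F-q^2$. Its only solution bounded at $N_c$ is $q^2=Q$, where
\be
\label{average}
Q(N)=\frac{1}{N^2-N_c^2}\int_{N_c}^N2\bar N\,F(\bar N)\,d\bar N .
\ee
The regular solutions are therefore the fixed points of
\be
\Phi(X)=\left(\sqrt Q,\ \frac{\eta\,(F-Q)}{\sqrt Q\,(N-N_c)},\ V_c\right).
\ee
This map is holomorphic in $(X,\epsilon)$. By \eqref{fbound} we have $|F-Q|\le c\,|N-N_c|$, so its second component is $O(\eta)$.

To find the limit of $\Phi$, write \eqref{average} as
\be
Q(t)=\int_0^1\left[2s+\frac{2N_c\,(1-2s)}{N+N_c}\right]F(st)\,ds .
\ee
The second term of the weight has zero mean, so by \eqref{fbound} it contributes $O(\eta)$. Together with \eqref{bounds} this gives $\Phi-\Phi_0=O(\hat\eta)$ uniformly on the ball, where
\be
\Phi_0(X)=\left(\sqrt{Q_0},\,0,\,C\,x_0(0)^2\right),\qquad
x_0(t)=\int_{\max(t,0)}^1\frac{d\bar t}{q},\qquad
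Q_0(t)=\tfrac{81}8\int_0^12s\,x_0(st)^2\,ds .
\ee
By Cauchy's estimates the derivatives of $\Phi$ and $\Phi_0$ also differ by $O(\hat\eta)$ on a smaller ball.

The point $X_0$ is fixed by $\Phi_0$. The derivative $D\Phi_0$ is compact, since it depends on $\delta X$ only through the integral $\delta x_0$. We claim that $I-D\Phi_0(X_0)$ is injective. For $t>0$ the equation $X=\Phi_0(X)$ implies $d^2(N^2)/dx^2=\frac{81}4x^2$. For an element of the kernel, the variation of $N^2$ at fixed $x$ is thus an affine function of $x$. This variation equals $2Nq_0\,\delta x_0$, which vanishes both at $x=0$ and at $x=2/3$. Hence $\delta x_0=0$, and then $\delta X=0$.

By the Fredholm alternative $I-D\Phi_0(X_0)$ is invertible. For small $\eta$, the map $X\mapsto X-[I-D\Phi_0(X_0)]^{-1}[X-\Phi(X)]$ is then a contraction of a fixed small ball. Its fixed point is holomorphic in $\epsilon$, real for real $\epsilon$, and satisfies
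\be
\label{close}
X-X_0=O(\hat\eta),\qquad \chi=O(\eta).
\ee
The operator $I-D\Phi$ is invertible there. A regular, asymptotically flat solution of the linearized equations solves the linearized fixed point equation, because \eqref{average} is the only bounded solution. This proves linearized uniqueness. In particular, up to coordinates and a change of scale, the perturbation $\bar\Psi_2$ of Sec.\,\ref{sub:second} is the $\epsilon$-derivative of our solution.

It remains to check smoothness. At $N=0$ the equations are regular. Near $N_c$, multiply them by $N^2-\eta^2V^2$. This gives an analytic vector field, which vanishes where $N^2-\eta^2V^2=W-q^2=0$ and has transverse eigenvalues $\pm2N_c[1+O(\eta)]$. On both sides our solution lies on the unstable curve of such a zero, so it is analytic across the spin-0 horizon.

\subsubsection{Values on the horizon}

Since $\chi=O(\eta)$, all the differences in \eqref{bounds} are $O(\eta\hat\eta)$. This gives the estimate of $\tau$. Equations \eqref{est2} follow from \eqref{close}, from \eqref{mass}, and from $\varpi_\text{UH}=6j\int x^2dx/b$.

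To compute $y=qx$, first evaluate the constraint \eqref{constraint} at $N=0$. It reads $1-6\epsilon x^4=3C^2x^4+O(\eta\hat\eta)$, so that $x=\frac23+O(\eta\hat\eta)$ there. Between the two horizons $dx/dN=-\sqrt2/3+O(\hat\eta)$. Hence, by \eqref{bounds} and \eqref{fbound},
\be
F=\tfrac92\left(1-\sqrt2\,N\right)+O(\eta\hat\eta)\qquad(t\le0).
\ee
At $N=0$, Eq.\,\eqref{average} is an average over this layer, in which $N$ has mean $\frac23N_c$. Therefore
\be
q(0)^2=\tfrac92\left(1-\tfrac{2\sqrt2}{3}N_c\right)+O(\eta\hat\eta),\qquad
y=\sqrt2-\tfrac23N_c+O(\eta\hat\eta).
\ee
Since $N_c=\frac49C\eta+O(\eta\hat\eta)$, this completes the proof of \eqref{estimates}.

The errors are holomorphic in $\epsilon$, so by Cauchy's estimates we may differentiate \eqref{est1} at $\epsilon=0$. Using $dC/d\epsilon=-1/C$ and $C=3\sqrt3/4$,
\be
\frac{d\ln y}{d\epsilon}=\frac{32}{81\sqrt6}\,\eta+O(\eta\hat\eta),\qquad \frac{d\tau}{d\epsilon}=O(\eta\hat\eta).
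\ee
These are also the derivatives at fixed mass, because $y$ and $\tau$ depend only on $\epsilon/\Ma^4$. Inserting them in \eqref{dlocal}, together with \eqref{est2}, we find
\be
\D=\frac{27}{16}\cdot\frac{32}{81\sqrt6}\,\eta+O(\eta\hat\eta)=\frac{\sqrt6}{9}\,\eta+O(\eta\hat\eta).
\ee
This is the last line of \eqref{main}. In particular $\D>0$ for all sufficiently small $\eta>0$.

\subsection{Fully rotating UHs in odd dimensions}
\label{sub:mp}

The existence of \eqref{entropy} raises the question whether $c_{14}=0$ admits an entropy to all orders. We answer it in $D=2n+3$, $n\ge1$, where equal spins keep the frame dragging uniform on the horizon.

For $\alpha=0$, any maximal foliation ($K=0$) of a vacuum solution of GR gives a solution of T-theory \cite{franchini,foster}. Indeed, terms quadratic in $K$ do not contribute to the equations when $K=0$, so we may replace $\gamma$ by $\beta$. The action \eqref{action} is then that of GR, up to a rescaling of $T$. In the stationary case the shift is divided by $\sqrt\beta$, as in \eqref{ansatz}.

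We apply this to the Myers--Perry metric with equal spins \cite{mp}, in the form given in \cite{klr}:
\begin{gather}
ds^2=-\frac{r^2\Delta}{H^2}\,dt^2+\frac{dr^2}{\Delta}+H^2\left(d\psi+\mathcal A-\varpi\,dt\right)^2+r^2\hat g,\\
\Delta=1-\frac{m}{r^{2n}}+\frac{m\ell^2}{r^{2n+2}},\qquad H^2=r^2+\frac{m\ell^2}{r^{2n}},\qquad \varpi=\frac{m\ell}{r^{2n}H^2}.
\end{gather}
Here $\hat g$ is the Fubini--Study metric on $\mathbb{CP}^n$ and $\mathcal A$ is a potential for its K\"ahler form. Let $w_n=\text{Vol}(S^{2n+1})/8\pi G$. The charges of the associated solution of T-theory are
\be
\Ma=\left(n+\tfrac12\right)w_n\,m,\qquad \Ja=\sqrt\beta\,(n+1)\,w_n\,m\ell .
\ee

The $(t,r)$ part of the metric takes the form \eqref{ansatz} with $d\rho=r\,dr/H$ and $N^2-V^2=r^2\Delta/H^2$, and a radial shift of $\psi$ turns $\varpi\,dt$ into $\varpi\,dT$. The leaves are maximal when the flux $r^{2n}HV$ is a constant $C$. Thus
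\be
V=\frac{C}{r^{2n}H},\qquad N^2=\frac{C^2-Y}{r^{4n}H^2},\qquad Y=-z^{2n+1}+mz^{n+1}-m\ell^2z^n,\qquad z=r^2 .
\ee
For a subextremal black hole $Y$ has a single positive maximum, between the two Killing horizons, and it decreases outside it. Choosing $C^2$ equal to this maximum gives $N$ a simple zero, which is a regular UH. The same limiting maximal slice appears in studies of holographic complexity \cite{balushi}.

From now on $z=\ru^2$ and $\zeta=\ell^2/z$. The condition $dY/dz=0$ gives
\be
m=\frac{(2n+1)\,z^n}{n+1-n\zeta},\qquad
C^2=z^{2n+1}\,\frac{n-(n+1)\zeta}{n+1-n\zeta},
\ee
so the subextremal range is $0\le\zeta<n/(n+1)$. On the UH,
\be
H^2=\frac{(n+1)\,m\,(1+\zeta)}{(2n+1)\,z^{n-1}},\qquad
-\frac12\frac{d^2Y}{dr^2}=2n(n+1)\,m\,z^n(1-\zeta).
\ee
Substituting in \eqref{kappa},
\be
\ou=\frac{(2n+1)\,\ell}{\sqrt\beta\,(n+1)\,z\,(1+\zeta)},\qquad
\ku=\frac{C}{2\sqrt\beta\,z^{n+1}}\sqrt{2n(2n+1)\,\frac{1-\zeta}{1+\zeta}} .
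\ee
Since $C^2$ is a critical value of $Y$, its differential can be computed at fixed $z$:
\be
2C\,dC=z^n\left[z\,(1+\zeta)\,dm-2\ell\,d(m\ell)\right].
\ee
The bracket is proportional to $d\Ma-\ou\,d\Ja$. We obtain the exact relations
\be
\label{exact}
d\Ma-\ou\,d\Ja=\frac{(2n+1)\,w_n\,C}{z^{n+1}(1+\zeta)}\,dC,\qquad
\frac{\Theta}{\tu}=2\pi w_n\sqrt{\frac{(2n+1)\,\beta}{2n}}\;\frac{dC}{\sqrt{1-\zeta^2}} .
\ee
The first is a first law of mechanics for all subextremal spins, in which the flux $C$ plays the role of the entropy. However, its coefficient is not a constant multiple of $\tu$. The functions $C$ and $\zeta$ are independent, and
\be
d\left(\frac{\Theta}{\tu}\right)\propto\frac{\zeta\,d\zeta\wedge dC}{(1-\zeta^2)^{3/2}}
\ee
is nonzero whenever $\Ja\neq0$. So \eqref{law} has no solution on any open set of these black holes. Because $\zeta=O(\Ja^2)$, an entropy proportional to $C$ works at second order, just as in \eqref{entropy}, and it fails at fourth order.

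\section{Discussion}
\label{sec:discussion}

The failure of the first law found in \cite{pl} is not an artifact of AdS asymptotics, of three dimensions, or of the choice $c_{14}=0$. For asymptotically flat black holes in four dimensions it occurs at the lowest order at which it can be tested, on an open set of couplings. A large spin-0 speed is also one of the two regimes compatible with observations, as reviewed in \cite{kovachik}.

A mechanical law does hold, in the forms \eqref{heat} and \eqref{exact}. What fails is that $\tu$ is not an integrating factor of the heat. We made no assumption on the form of $\su$. Hence, where $\D\ne0$, the sum of area and aether entropies of \cite{cps} cannot be extended to a function of $\Ma$ and $\Ja$ that satisfies \eqref{law}. The boundary work of \cite{misalignment} does not help, since the aether is aligned at infinity in all our solutions. One can always restore integrability by changing the work term. At second order this amounts to replacing $\ou$ with $(1-\D)\,\ou$, which is no longer the frame dragging at the horizon.

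Three limits of our analysis should be kept in mind.

First, we have not computed $\eta_0$, and we have not determined $\D$ at intermediate spin-0 speeds. Wherever the solutions of Sec.\,\ref{sub:generic} continue analytically in the couplings, $\D$ can vanish only on a proper analytic subset. We have not proved that this continuation covers all the couplings.

Second, in four dimensions we have not constructed the higher multipoles at order $\Ja^2$. Our statement is that, when $\D\ne0$, no family of the form \eqref{family} satisfies \eqref{law}, whatever those multipoles are. The solutions of Sec.\,\ref{sub:mp}, by contrast, are exact.

Third, for $c_{14}=0$ in four dimensions we make no claim beyond second order. There the frame dragging can depend on latitude, and \eqref{law} needs a prescription for $\ou$ before it can be tested.

These results concern the two-derivative action. If universal horizons do have a thermodynamics at temperature $\tu$, then for the couplings covered here it requires either a new work term or contributions from beyond this action. Equations \eqref{main} and \eqref{exact} give the mismatch that such contributions would have to cancel.

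\end{document}
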